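\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\gs}{\mathbf e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[]{Rayleigh--Schr\"odinger series and Hilbert's tenth problem}
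\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm can decide whether a Rayleigh--Schr\"odinger series converges, is Borel summable, or vanishes. This holds for the ground state of nonnegative matrix Schr\"odinger operators with polynomial scalar and vector potentials, all perturbing one fixed harmonic oscillator. To each integer $n$ we attach such an operator, whose series is zero if $n$ lies outside a given recursively enumerable set and has a divergent Borel transform if $n$ lies inside. The method is to make the energy denominators of perturbation theory solve the differential system of Jacobi's theta function. We also treat potential perturbations of a Dirac oscillator, and scalar Hamiltonians.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every coefficient of a Rayleigh--Schr\"odinger series can be computed. Novelli, Paul, Sauzin and Thibon \cite{NPST} even obtain them all at once, from the Birkhoff decomposition of an explicit family of Laurent series. But what one finally wants to know concerns the series as a whole. Does it converge? If not, can it be summed? Does the eigenvalue move at any order?

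For relatively bounded perturbations, convergence is the theorem of Rellich and Kato \cite{Ka}. Most polynomial perturbations of a harmonic oscillator are not of this kind, and Dyson's argument \cite{Dy} suggests divergence. The series of the quartic oscillator does diverge \cite{BW,Si}, and is Borel summable \cite{GGS}. On the other hand, there are supersymmetric examples whose series is zero \cite{HS}, and quasi-exactly solvable ones whose series converges \cite{KSTU}. The purpose of this article is to show that no general procedure can tell these cases apart.

Given positive integers $\omega_1,\dots,\omega_d$, put $a_j=\partial_j+\omega_jy_j/2$ and $a_j^\dagger=-\partial_j+\omega_jy_j/2$ on $\R^d$. By an \emph{oscillator} we mean an operator
\[
H_0=\sum_ja_j^\dagger a_j+C=-\Delta+\sum_j\Big(\frac{\omega_j^2y_j^2}4-\frac{\omega_j}2\Big)+C
\qquad\text{on }L^2(\R^d,\C^r),
\]
where $C$ is a constant diagonal matrix with diagonal entries in $\N=\{0,1,\dots\}$, exactly one of which is zero. Its spectrum is contained in $\N$, and $0$ is a simple eigenvalue, with unit eigenvector $\gs$. The eigenvectors span the space $\cS$ of vector polynomials multiplied by $\exp(-\sum\omega_jy_j^2/4)$.

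We perturb $H_0$ by a vector potential and a scalar potential:
\begin{equation}\label{form}
H(\mu)=\sum_j(-i\partial_j+\mu A_j)^2+U_0+\mu U_1+\mu^2U_2=H_0+\mu V_1+\mu^2V_2,
\end{equation}
where the $A_j(y)$ and $U_k(y)$ are Hermitian matrices of polynomials. A differential operator is called \emph{rational} if its coefficients are matrices of polynomials over $\Q(i)$. It is then a finite object, which can be given to an algorithm.

There is a unique pair of formal series $E=\sum_{k\ge1}E_k\mu^k$ and $\psi=\gs+\sum_{k\ge1}\psi_k\mu^k$, with $\psi_k\in\cS\cap\gs^\perp$, such that $H(\mu)\psi=E\psi$. With $\psi_0=\gs$ and $\psi_{-1}=0$, it is given by
\begin{equation}\label{RS}
E_k=\ps{\gs}{V_1\psi_{k-1}+V_2\psi_{k-2}},\qquad
H_0\psi_k=\sum_{j=1}^kE_j\psi_{k-j}-V_1\psi_{k-1}-V_2\psi_{k-2}.
\end{equation}
(Scalar products are antilinear on the left, and $\mu$ is treated as real.) Any formal eigenvector with constant term $\gs$ has eigenvalue $E$, since it can be divided by its component along $\gs$. The series $E$ is the \emph{Rayleigh--Schr\"odinger series} of $H(\mu)$; it is the ground state entry of the normal form of \cite{NPST}. Its coefficients are real. For a rational operator they are rational numbers, which \eqref{RS} computes.

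Denote by $\cG_\kappa$ the Gevrey class of the series $\sum f_k\mu^k$ such that $|f_k|\le c^{k+1}k!^\kappa$ for some $c$. Thus $\cG_1$ consists of the series whose Borel transform $\sum f_k\zeta^k/k!$ converges near $0$. It contains all convergent, Borel summable or resurgent series. Recall that a subset of $\N$ is recursively enumerable if some program lists its elements, and that for some such sets membership is undecidable.

\begin{theorem}\label{main}
Let $\cE\subset\N$ be recursively enumerable. There are an oscillator $H_0$ and a computable sequence of rational operators $H_n(\mu)$ of the form \eqref{form}, with $H_n(0)=H_0$ and $H_n(\mu)\ge0$ for $0\le\mu\le1$, such that the Rayleigh--Schr\"odinger series of $H_n(\mu)$
\begin{enumerate}[(i)]
\item is identically zero if $n\notin\cE$;
\item does not belong to $\cG_1$ if $n\in\cE$.
\end{enumerate}
In particular, its vanishing, its convergence and its Borel summability are all undecidable.
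\end{theorem}

The dimension, the size of the matrices and the unperturbed operator do not depend on $n$. No small divisor is involved: all the energy denominators in \eqref{RS} are positive integers.

More will be proved below. Vanishing and convergence are already undecidable for $\cD_0+\mu V(y)$, with $\cD_0$ a fixed Dirac oscillator and $V$ a polynomial potential. The order at which a series first fails to vanish has no computable bound in terms of the degree of the potentials. The matrices can be removed if one allows derivatives of higher order, or a curved metric. We do not settle the case of a scalar operator $-\Delta+U(y,\mu)$.

\medskip

Section~\ref{sec2} contains the main construction and leads to Theorem~\ref{dirac}, on the vanishing of the series for a Dirac oscillator. In Section~\ref{sec3} we turn non-vanishing into divergence, which proves Theorem~\ref{main}, and draw consequences. Section~\ref{sec4} deals with scalar operators. The differential system of the theta function is derived in the appendix.

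\medskip

Our starting point is the negative solution of Hilbert's tenth problem \cite{Ma}. Carrying it over to power series defined by differential equations is the strategy of Denef and Lipshitz. They showed that one cannot decide whether a linear partial differential equation has a formal solution \cite{DL1}, or whether a differentially algebraic series has radius of convergence less than~$1$ \cite{DL2}. In local dynamics, Korda \cite{Ko} recently proved that Lyapunov stability is undecidable.

In quantum theory, the spectral gap of infinite lattice systems is undecidable \cite{CPW}. Closer to our subject are the Hamiltonians $P(a_1^\dagger a_1,\dots,a_d^\dagger a_d)^2$ of Kieu \cite{Ki}, used in \cite{CJMM} to show that ground energies of bosonic systems are uncomputable, and Tachikawa's result on supersymmetry breaking \cite{Ta}, which uses sines in the superpotential. In those examples the integer zeros of a polynomial appear directly as states of zero energy. Here the unperturbed spectrum is trivial and the arithmetic has to be produced by the recursion \eqref{RS} itself. We know of no earlier undecidability result for the convergence or summability of Rayleigh--Schr\"odinger series.

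Several of our tools are classical. The differential equations for theta series go back to Jacobi and Ramanujan. The operator $\dd+\dd^*$ with a Gaussian weight is Witten's \cite{Wi}, and the Gaussian pairing of holomorphic polynomials is Bargmann's \cite{Ba}. Lemma~\ref{stieltjes} is a formal version of the positivity argument familiar for Stieltjes series. The proof of Theorem~\ref{diracconv} uses the reduction of a Dirac equation with equal scalar and vector potentials to a Schr\"odinger equation \cite{BR}.

\section{Theta series and Dirac oscillators}\label{sec2}

Fix a recursively enumerable set $\cE$. We first express the condition $n\in\cE$ by saying that two series with nonnegative coefficients have a monomial in common. We then produce both series from resolvents of an oscillator, and make their scalar product the only obstruction to the persistence of a zero eigenvalue.

\subsection{Theta series}\label{sectheta}
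Let
\[
\theta(q_+,q_-)=\sum_{m\in\Z}q_+^{m(m+1)/2}q_-^{m(m-1)/2}.
\]
For $s\ge1$ and $x=(x_0,\dots,x_{2s})$, put $D=\sum_ix_i\partial_{x_i}$ and
\[
F(x)=\prod_{j=1}^s\theta(x_0x_{2j-1},x_0x_{2j})=\sum_{k\in\N^{2s+1}}F_kx^k .
\]
We have $F_k\in\{0,1\}$, and $F_k\neq0$ implies $k_0=k_1+\dots+k_{2s}$.

\begin{lemma}\label{dioph}
There are an integer $s$, a polynomial $W\in\N[x]$ and a computable sequence $B_n\in\N[x]$ such that $n\in\cE$ if and only if some monomial of $F$ occurs in one of the polynomials $B_nW^i$, $i\ge0$.
\end{lemma}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, $\cE$ is the set of those $n\in\N$ for which a certain polynomial equation over $\Z$, with parameter $n$, has an integer solution. Introduce new unknowns for $n$ and for the intermediate products, and write each product as $2mm'=m''^2-m^2-m'^2$ with $m''=m+m'$. We get an equivalent system in $(m_1,\dots,m_s)\in\Z^s$, consisting of $m_1=n$ and of fixed affine equations in the $m_j$ and $m_j^2$.

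The exponent $k$ of the monomial of $F$ indexed by $(m_1,\dots,m_s)$ satisfies
\[
m_j=k_{2j-1}-k_{2j},\qquad m_j^2=k_{2j-1}+k_{2j}.
\]
Hence $n\in\cE$ if and only if $F_k\ne0$ for some $k$ in
\[
\Sigma_n=\{k\in\N^{2s+1}\mid\Lambda k=b+nb'\},
\]
with a fixed integer matrix $\Lambda$ and fixed integer vectors $b,b'$.

For the componentwise order, $\Sigma_n$ has finitely many minimal elements, and so has the set of nonzero $k\in\N^{2s+1}$ with $\Lambda k=0$ (Dickson's lemma). These finite sets are computable, because Presburger arithmetic is decidable. The elements of $\Sigma_n$ are exactly the sums of one element of the first set and any number of elements of the second. Take for $B_n$ and $W$ the sums of the corresponding monomials.
\end{proof}

\begin{lemma}\label{ode}
There are variables $z=(z_1,\dots,z_{l_0})$, positive integers $\nu_l$, polynomials $P_l\in\Q[x,z]$ with $P_l(x,0)$ divisible by $x_0$, and series $Z_l\in x_0\Q[x][[\mu]]$, such that
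\begin{equation}\label{eqZ}
(D+\nu_l)Z_l=\mu P_l(x,Z)\quad(1\le l\le l_0),\qquad
Z_1=x_0\sum_k\frac{\mu^{4k_0+1}}{|k|+2}\,F_kx^k .
\end{equation}
\end{lemma}

\begin{proof}
Write $t=x_0$ and $x'=(x_1,\dots,x_{2s})$. Substitute $(q_+,q_-)=(tx_{2j-1},tx_{2j})$, for $j=1,\dots,s$, in the seven series of Proposition~\ref{jacobi}. This gives a vector $Y$ of $7s$ elements of $t\Q[x'][[t]]$, such that $F$ is a polynomial in $Y$ and $DY=2\Phi(Y)$. Here $\Phi$ is a polynomial map over $\Q$, with $\Phi(0)=0$ and linear part $\operatorname{diag}(\lambda_l)+J$, where $\lambda_l\in\{0,1,2\}$. Moreover there are weights $w_l\in\{0,1,2,3\}$ such that $w_{l'}=w_l+1$ whenever $J_{ll'}\ne0$.

Write $Y=T+t^5\tilde Y$, where the polynomial $T$ is the part of degree at most $5$ in $t$. Both $T$ and $\tilde Y$ are divisible by $t$. Since $Y\equiv T$ modulo $t^6$, the polynomial $2\Phi(T)-DT$ is divisible by $t^6$. Since $t$ divides $T$, we have the congruence of polynomials
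\[
\Phi(T+t^5z)\equiv\Phi(T)+t^5(\operatorname{diag}(\lambda_l)+J)z\pmod{t^6}.
\]
As $D(t^5\tilde Y)=t^5(D+5)\tilde Y$, it follows that
\[
(D+\nu_l)\tilde Y_l=2(J\tilde Y)_l+tR_l(x,\tilde Y),\qquad\nu_l=5-2\lambda_l\ge1,
\]
with polynomials $R_l$. The series $Z_l=\mu^{-w_l}\tilde Y_l(\mu^4t,x')$ belong to $t\Q[x][[\mu]]$. By the properties of the weights, they satisfy
\begin{equation}\label{almost}
(D+\nu_l)Z_l=\mu\big(2(JZ)_l+t\tilde R_l(\mu,x,Z)\big)
\end{equation}
with polynomials $\tilde R_l$.

Renumber the unknowns and adjoin the series $Z_1$ of \eqref{eqZ}. It satisfies $(D+1)Z_1=\mu tF(\mu^4t,x')$. This is again of the form \eqref{almost}, with a zero row in $J$, because $F(\mu^4t,x')$ is a polynomial in $\mu$, $x$ and the previous unknowns.

It remains to remove $\mu$ from the polynomials $t\tilde R_l$. For this, adjoin finitely many unknowns $t_e=\mu^et$, $e=1,2,\dots$, and replace each product $\mu^et$ by $t_e$. With $t_0=t$, these unknowns satisfy $(D+1)t_e=2\mu t_{e-1}$. In the resulting system, every term on the right that contains no unknown is divisible by $t$.
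\end{proof}

\subsection{Gaussian resolvents}\label{secgauss}
Let $\R^d=\C^{2s+1}\times\C^{l_0}$, with complex coordinates $(\xi,z)$ and real coordinates $y_j$. Give frequency $\omega_j=1$ to the real and imaginary parts of each $\xi_i$, and frequency $\omega_j=\nu_l$ to those of $z_l$. Let $\rho$ be the probability measure proportional to $\exp(-\sum\omega_jy_j^2/2)\,dy$. Then
\begin{equation}\label{moments}
\int\xi^\alpha\bar\xi^\beta\,d\rho=2^{|\alpha|}\alpha!\,\delta_{\alpha\beta},\qquad
\int\bar z_l\,h(z)\,d\rho=\frac2{\nu_l}\,\frac{\partial h}{\partial z_l}(0)\quad\text{for }h\in\C[z].
\end{equation}

Let $\Omega$ be the space of differential forms on $\R^d$ with complex polynomial coefficients, with the scalar product of $L^2(\rho)$. Denote by $\epsilon_j$ the exterior product by $\dd y_j$ and by $\iota_j$ its adjoint. Then $\dd=\sum\epsilon_j\partial_j$ and $\dd^*=\sum\iota_j(\omega_jy_j-\partial_j)$. Set
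\[
Q=\dd+\dd^*,\qquad\cL=Q^2=-\Delta+\sum_j\omega_jy_j\partial_j+\sum_j\omega_j\epsilon_j\iota_j .
\]
Multiplication by the square root of the density of $\rho$ turns $Q$ into $\sum(\epsilon_ja_j+\iota_ja_j^\dagger)$ and $\cL$ into an oscillator. In particular
\begin{equation}\label{kerQ}
\ker Q=\C\cdot1,\qquad Q\Omega=\{h\in\Omega\mid\ps1h=0\}.
\end{equation}
Let $\Gamma$ be $+1$ on even forms and $-1$ on odd forms, and put $M=Q+\Gamma$. Since $M^2=\cL+1$, the operator $M$ is bijective on $\Omega$. If $h$ is a function, that is, a form of degree $0$, then
\begin{equation}\label{invM}
M^{-1}h=g+\dd g,\qquad\text{where }g=(\cL+1)^{-1}h.
\end{equation}

Now introduce the complex vector field and the polynomial
\[
X=\sum_lP_l(\bar\xi,z)\frac\partial{\partial z_l},\qquad
c=\sum_l\frac{\nu_l}2\,z_l\,\frac{P_l(\xi,0)}{\xi_0}.
\]

\begin{proposition}\label{pairing}
Let $G$ and $g$ be the unique formal series in $\mu$, with polynomial functions as coefficients, such that
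\begin{equation}\label{eqGg}
(\cL+1)G=B_n(\xi)+\mu W(\xi)G,\qquad(\cL+1)g=\mu Xg+\mu z_1G.
\end{equation}
Then $\ps cg\in\R[[\mu]]$, and $\ps cg=0$ if and only if $n\notin\cE$.
\end{proposition}

\begin{proof}
On $\C[\xi]$ the operator $\cL$ multiplies each monomial by its degree. Solving the first equation by iteration, we get $G=\sum_kG_k(\mu)\xi^k$, where $G_k$ has nonnegative coefficients and is nonzero exactly when $x^k$ occurs in some $B_nW^i$.

The space $\cP=\C[\xi,\bar\xi,z]$, in which $\bar z$ does not appear, is stable under $\cL$, $(\cL+1)^{-1}$ and $X$. Hence $g\in\cP[[\mu]]$. For $h\in\cP[[\mu]]$, define
\[
\ell(h)=\int\frac{h(\xi,\bar\xi,Z(\bar\xi))-h(\xi,\bar\xi,0)}{\bar\xi_0}\,d\rho\ \in\C[[\mu]].
\]
At each order in $\mu$ the integrand is a polynomial, because $x_0$ divides $Z$. We claim that
\begin{equation}\label{key}
\ell\big((\cL+1)h\big)=\mu\int\frac{(Xh)(\xi,\bar\xi,Z(\bar\xi))}{\bar\xi_0}\,d\rho .
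\end{equation}

It suffices to take $h=\xi^\alpha\bar\xi^\beta z^m$. If $m=0$, both sides vanish. Otherwise write $Z^m=x_0\sum_kf_k(\mu)x^k$, with $f_k=0$ for $k\notin\N^{2s+1}$. By \eqref{moments}, $\ell(h)=2^{|\alpha|}\alpha!\,f_{\alpha-\beta}$. We have
\[
\cL h=(|\alpha|+|\beta|+\nu\cdot m)h-4\sum_i\alpha_i\beta_i\,\frac h{\xi_i\bar\xi_i},
\]
and $\ell(h/\xi_i\bar\xi_i)=\ell(h)/(2\alpha_i)$ when $\alpha_i\beta_i\ne0$. Since $\ell(h)\neq0$ forces $\beta\le\alpha$, we get
\[
\ell\big((\cL+1)h\big)=(|\alpha|-|\beta|+1+\nu\cdot m)\,2^{|\alpha|}\alpha!\,f_{\alpha-\beta}.
\]
On the other hand, \eqref{eqZ} gives
\[
\mu\,(Xz^m)\big|_{\bar\xi=x,\ z=Z(x)}=(D+\nu\cdot m)Z^m=x_0\sum_k(|k|+1+\nu\cdot m)f_kx^k .
\]
By \eqref{moments}, the right-hand side of \eqref{key} therefore has the same value. This proves the claim.

Subtracting $\mu\ell(Xh)$ from \eqref{key} and using the second formula of \eqref{moments}, we find
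\[
\ell\big((\cL+1-\mu X)h\big)=\mu\sum_l\int\frac{P_l(\bar\xi,0)}{\bar\xi_0}\,\frac{\partial h}{\partial z_l}(\xi,\bar\xi,0)\,d\rho=\mu\ps ch .
\]
For $h=g$ this yields
\[
\ps cg=\ell(z_1G)=\sum_k\frac{2^{|k|}k!}{|k|+2}\,F_k\,G_k(\mu)\,\mu^{4k_0+1}.
\]
All terms have nonnegative coefficients, so the conclusion follows from Lemma~\ref{dioph}.
\end{proof}

\subsection{Main result}\label{secmain}
A \emph{Dirac oscillator} is a symmetric rational operator $\cD_0=\sum_j\gamma_j\partial_j+\gamma_0(y)$ whose square is an oscillator, where the matrices $\gamma_j$ are constant and anti-Hermitian and $\gamma_0$ is Hermitian and affine in $y$. Its spectrum is discrete, $0$ is a simple eigenvalue, and the other eigenvalues have modulus at least $1$. A \emph{potential} is the operator of multiplication by a Hermitian matrix of polynomials. For a potential $V$, the recursion \eqref{RS}, with $(\cD_0,V,0)$ in place of $(H_0,V_1,V_2)$, defines the Rayleigh--Schr\"odinger series $\sigma\in\mu\R[[\mu]]$ of $\cD_0+\mu V$.

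\begin{theorem}\label{dirac}
There are a Dirac oscillator $\cD_0$ and a computable sequence of rational potentials $V^{(n)}$ such that the Rayleigh--Schr\"odinger series of $\cD_0+\mu V^{(n)}$ is zero if and only if $n\notin\cE$.
\end{theorem}

\begin{proof}
Let $\pi$ be the projection of $\Omega$ onto functions, and $\iota_X$ the contraction with $X$. Define $R\colon\Omega^2\to\Omega^2$ and $\fb,\fc\colon\Omega\to\Omega^2$ by
\begin{gather*}
R(\phi,\phi')=\big(M\phi-\mu W(\xi)\pi\phi,\ \ M\phi'-\mu\pi\iota_X\phi'-\mu z_1\pi\phi\big),\\
\fb f=(B_n(\xi)\,\pi f,\,0),\qquad\fc f=(0,\,c\,\pi f).
\end{gather*}
On $\Omega\oplus\Omega^2\oplus\Omega^2$, consider the symmetric operator
\[
\cD(\mu)=\begin{pmatrix}Q&\mu\fc^*&\mu\fb^*\\ \mu\fc&0&R^*\\ \mu\fb&R&0\end{pmatrix}=\cD_0+\mu V^{(n)}.
\]
We have $\cD_0^2=\operatorname{diag}(\cL,\cL+1,\dots,\cL+1)$. So, after multiplication by the square root of the Gaussian density, $\cD_0$ is a Dirac oscillator. The operator $V^{(n)}$ contains no derivative. It is a rational potential, and depends on $n$ only through $B_n$.

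The series $\sigma$ is zero if and only if $\cD(\mu)(f,\Phi,\Psi)=0$ has a formal solution equal to $(1,0,0)$ at $\mu=0$. The operators $R$ and $R^*$ are invertible on $\Omega^2[[\mu]]$, since $M$ is bijective. The last two rows give $\Psi=-\mu(R^*)^{-1}\fc f$ and $\Phi=-\mu R^{-1}\fb f$, and the first row becomes
\[
Qf=\mu^2\big(\fc^*R^{-1}\fb+\fb^*(R^*)^{-1}\fc\big)f .
\]
The right-hand side is a function, and depends only on $\pi f$. Since $Q$ exchanges even and odd forms, the even part of $f$ lies in $\ker Q$. It is therefore a scalar series, and we may normalize it to be $1$. By \eqref{kerQ}, the equation can then be solved for the odd part of $f$ if and only if its right-hand side is orthogonal to $1$, that is, if and only if
\[
\operatorname{Re}\,\ps{\fc1}{R^{-1}\fb1}=0 .
\]

Write $R^{-1}\fb1=(\phi,\phi')$. By the definition of $R$, both $M\phi$ and $M\phi'$ are functions. By \eqref{invM} we get $\phi=G+\dd G$ and $\phi'=g+\dd g$, where $G$ and $g$ solve \eqref{eqGg}. Thus $\ps{\fc1}{R^{-1}\fb1}=\ps cg$, and Proposition~\ref{pairing} concludes the proof.
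\end{proof}

\section{Proof of Theorem \ref{main} and consequences}\label{sec3}

We shall use the following standard facts. The class $\cG_\kappa$ is a ring, it contains the inverse of each of its elements with nonzero constant term, and $\mu f\in\cG_\kappa$ implies $f\in\cG_\kappa$. Hence a power series which is a quotient of two elements of $\cG_\kappa$ belongs to $\cG_\kappa$. We also need two lemmas.

\begin{lemma}\label{gevrey}
Let $\cD_0$ be a Dirac oscillator and $V$ a potential of degree at most $\kappa$. Then the Rayleigh--Schr\"odinger series $\sigma$ of $\cD_0+\mu V$ belongs to $\cG_\kappa$.
\end{lemma}

\begin{proof}
Let $\cS_L$ be the spectral subspace of $\cD_0^2$ for $[0,L]$. It is finite-dimensional and stable under $\cD_0$. Since $\omega_jy_j=a_j+a_j^\dagger$, there is $L_0$ such that $V$ maps $\cS_L$ into $\cS_{L+L_0}$, with norm $O((1+L)^{\kappa/2})$. By \eqref{RS}, $\psi_k\in\cS_{kL_0}$, and $\sigma_k$ is unchanged if $\cD_0+\mu V$ is compressed to $\cS_{kL_0}$.

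The compression of $V$ has norm at most $c_0k^\kappa$, with $c_0$ independent of $k\geq1$. For complex $\mu$ with $|\mu|<(2c_0k^\kappa)^{-1}$, the compressed operator has exactly one eigenvalue of modulus less than $1/2$, and this eigenvalue is holomorphic in $\mu$. Cauchy's inequality gives $|\sigma_k|\le(2c_0k^\kappa)^k\le(2c_0e^\kappa)^kk!^\kappa$.
\end{proof}

Introduce one more real variable $\eta$, with $a=\partial_\eta+\eta/2$, $a^\dagger=-\partial_\eta+\eta/2$ and $N=a^\dagger a$. Let $(e_j)$ be the orthonormal Hermite basis, so that $Ne_j=je_j$, $a^\dagger e_j=\sqrt{j+1}\,e_{j+1}$ and $\eta=a+a^\dagger$.

\begin{lemma}\label{stieltjes}
Let $K(\mu)=N+1+\sum_{k\ge1}K_k\mu^k$, where the $K_k$ are real and diagonal in the Hermite basis and $\sum\norm{K_k}\mu^k\in\cG_\kappa$. Let $p\ge\kappa+2$ be an integer, and let $\ph=\sum\ph_k\mu^k$ be the formal solution of
\[
(K(\mu)+\mu\eta^{2p})\ph=e_0 .
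\]
Then $f=\ps{e_0}\ph$ does not belong to $\cG_\kappa$.
\end{lemma}

\begin{proof}
By induction, $\ph_k$ is a real combination of $e_0,\dots,e_{2pk}$, and the $K_j$ with $j\geq1$ do not contribute to its last component. Hence
\begin{equation}\label{lower}
\norm{\ph_k}\ge|\ps{e_{2pk}}{\ph_k}|=\frac{\sqrt{(2pk)!}}{\prod_{j=1}^k(2pj+1)}\ge\frac{k!^{p-1}}{(2p+1)^k}.
\end{equation}

Let $\mu'$ be a second indeterminate. The equation for $\ph$ and the symmetry of the operators give
\[
\mu f(\mu)-\mu'f(\mu')=\big\langle\ph(\mu'),\big(\mu K(\mu')-\mu'K(\mu)\big)\ph(\mu)\big\rangle,
\]
since the two terms in $\mu\mu'\eta^{2p}$ cancel. Moreover
\[
\frac{\mu K(\mu')-\mu'K(\mu)}{\mu-\mu'}=N+1-\sum_{i,j\ge1}K_{i+j}\,\mu^i\mu'^j .
\]
Dividing by $\mu-\mu'$ and taking the coefficient of $\mu^k\mu'^k$, we obtain
\[
f_{2k}=\ps{\ph_k}{(N+1)\ph_k}-\sum_{i,j=1}^k\ps{\ph_{k-j}}{K_{i+j}\ph_{k-i}}.
\]

Suppose that $f\in\cG_\kappa$. Since $(i+j)!\le2^{i+j}i!\,j!$, there is $c_1$ such that
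\[
|f_{2k}|\le(c_1^{k+1}k!^\kappa)^2,\qquad\norm{K_{i+j}}\le c_1^{i+j}(i!\,j!)^\kappa .
\]
As $N+1\ge1$, we deduce
\[
\norm{\ph_k}\le c_1^{k+1}k!^\kappa+\sum_{i=1}^kc_1^i\,i!^\kappa\norm{\ph_{k-i}}.
\]
The numbers $u_k=\norm{\ph_k}/(c_1^kk!^\kappa)$ thus satisfy $u_k\le c_1+\sum_{i<k}u_i$, so that $u_k\le2^kc_1$. This contradicts \eqref{lower}, because $p-1>\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cD=\cD_0+\mu V^{(n)}$ be given by Theorem~\ref{dirac}, with formal eigenvalue $\sigma$ and eigenvector $\psi$. Put $\kappa=\max(1,\deg V^{(n)})$ and $p=\kappa+2$. On functions of $(y,\eta)$, define
\[
H_n(\mu)=\begin{pmatrix}\cD^2+N&\mu\cD\\ \mu\cD&\cD^2+N+1+\mu\eta^{2p}\end{pmatrix}.
\]
This operator is rational, symmetric and quadratic in $\mu$, and $H_n(0)$ is an oscillator independent of $n$. The only derivatives in $H_n(\mu)-H_n(0)$ occur in terms $\mu S_j(y)\partial_j$, where $S_j$ has diagonal blocks $\gamma_jV^{(n)}+V^{(n)}\gamma_j$ and off-diagonal blocks $\gamma_j$. These matrices are anti-Hermitian, so $H_n(\mu)$ has the form \eqref{form} with $A_j=iS_j/2$. For $0\le\mu\le1$, its quadratic form at $(u,v)$ is at least $\norm{\cD u+\mu v}^2\ge0$.

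The recursion \eqref{RS} extends to perturbations which are formal series in $\mu$. It provides $\eps\in\mu\R[[\mu]]$ and a formal vector $(\alpha,\beta)=(e_0,0)+O(\mu)$, with $\ps{e_0}\alpha=1$, such that
\begin{equation}\label{model}
(N-\eps)\alpha+\mu\sigma\beta=0,\qquad(N+1+\mu\eta^{2p}-\eps)\beta+\mu\sigma\alpha=0 .
\end{equation}
Then $(\psi\otimes\alpha,\psi\otimes\beta)$ is a formal eigenvector of $H_n(\mu)$, and the Rayleigh--Schr\"odinger series of $H_n(\mu)$ is
\[
E=\sigma^2+\eps .
\]

Let $S$ be zero on $e_0$ and equal to $(N-\eps)^{-1}=\sum_i\eps^iN^{-i-1}$ on $e_0^\perp$. The first equation of \eqref{model} says that $\eps=\mu\sigma\ps{e_0}\beta$ and $\alpha=e_0-\mu\sigma S\beta$. The second one becomes
\[
(K(\mu)+\mu\eta^{2p})\beta=-\mu\sigma e_0,\qquad K(\mu)=N+1-\eps-\mu^2\sigma^2S .
\]
Therefore
\begin{equation}\label{epsf}
\eps=-\mu^2\sigma^2f,\qquad f=\ps{e_0}{(K(\mu)+\mu\eta^{2p})^{-1}e_0}.
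\end{equation}

If $n\notin\cE$, then $\sigma=0$, and $E=0$ by \eqref{epsf}.

Let $n\in\cE$, so that $\sigma\ne0$, and suppose that $E\in\cG_\kappa$. By Lemma~\ref{gevrey}, both $\sigma$ and $\eps$ belong to $\cG_\kappa$, and then so does $f$, by \eqref{epsf}. The coefficients of $S$ are real and diagonal, and their norms are bounded by the coefficients of $(1-\sum|\eps_k|\mu^k)^{-1}\in\cG_\kappa$. So $K$ satisfies the hypotheses of Lemma~\ref{stieltjes}, which gives $f\notin\cG_\kappa$. This contradiction shows that $E\notin\cG_\kappa$, and in particular $E\notin\cG_1$.
\end{proof}

Since $\kappa$ may be increased at will, the class $\cG_1$ in Theorem~\ref{main} can be replaced by any prescribed Gevrey class. From now on we take for $\cE$ an undecidable set, so that $\N\setminus\cE$ is not recursively enumerable.

\begin{theorem}\label{conseq}
There is an oscillator $H_0$ such that the following holds for its perturbations of the form \eqref{form}.
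\begin{enumerate}[(i)]
\item Let $\mathscr C$ be any set of series with $0\in\mathscr C\subset\cG_1$, for instance the set of polynomial, algebraic, convergent, Borel summable or resurgent series. Then the set of rational perturbations with $E\in\mathscr C$ is not recursively enumerable.
\item For every $\delta$ there is a least integer $k(\delta)$ such that, for all $A_j,U_1,U_2$ of degree at most $\delta$, the equalities $E_1=\dots=E_{k(\delta)}=0$ imply $E=0$. No computable function is an upper bound for $k(\delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, the series of $H_n(\mu)$ lies in $\mathscr C$ exactly when $n\notin\cE$. This gives (i).

For fixed $\delta$, each $E_k$ is a polynomial in the finitely many real parameters describing $A_j,U_1,U_2$. So $k(\delta)$ exists by Hilbert's basis theorem. With a computable upper bound for it, we could decide whether $n\in\cE$ by performing finitely many steps of \eqref{RS}.
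\end{proof}

The proofs in a recursively axiomatized theory can be listed. Hence, by (i), for any such theory whose arithmetical theorems are true, there is a rational operator whose series is zero but whose convergence cannot be proved in that theory.

Convergence is also undecidable when the perturbation is a single potential, multiplied by $\mu$.

\begin{theorem}\label{diracconv}
There is a Dirac oscillator $\cD_0'$ such that no algorithm decides, given a rational potential $V$, whether the Rayleigh--Schr\"odinger series of $\cD_0'+\mu V$ converges.
\end{theorem}

\begin{proof}
Keep $\cD$, $\sigma$ and $\psi$ as above. Put $U=\eta^4-3$ and, for $\tau\in\{0,1\}$,
\[
\cD'_\tau(\mu)=\begin{pmatrix}\cD+\tau\mu U&a^\dagger\\ a&-\cD\end{pmatrix}.
\]
At $\mu=0$ this is a Dirac oscillator independent of $n$ and $\tau$, with square $\operatorname{diag}(\cD_0^2+N,\cD_0^2+N+1)$. For $\tau=0$ the series is $\sigma$, with eigenvector $(\psi\otimes e_0,0)$.

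Let $g\,h(g)$ and $\chi(g)=e_0+O(g)$ be the formal ground state eigenvalue and eigenvector of the quartic oscillator $N+gU$. We have $h(0)=\ps{e_0}{Ue_0}=0$, and $h$ has radius of convergence zero \cite{BW,Si}. The quotient $\tilde\chi(g)=a\chi(g)/g$ is a power series, and $a^\dagger\tilde\chi=(h-U)\chi$. Let $\lambda\in\mu\R[[\mu]]$ be the unique solution of
\[
\lambda=\sigma+\mu\,h(g),\qquad g=\mu(\lambda+\sigma).
\]
Substitution shows that $(\psi\otimes\chi(g),\,\mu\psi\otimes\tilde\chi(g))$ is an eigenvector of $\cD_1'(\mu)$ with eigenvalue $\lambda$. So $\lambda$ is the series for $\tau=1$.

If $n\notin\cE$, then $\sigma=\lambda=0$. Let $n\in\cE$, and suppose that $\sigma$ and $\lambda$ both converge. Then $g(\mu)$ and $h(g(\mu))$ converge. Also $g\ne0$, since $g=0$ would give $\lambda=\sigma=-\lambda$. Thus $g=\zeta^j$ for some $j\ge1$ and some local holomorphic coordinate $\zeta$. It follows that $h$ converges, which is false.

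So $n\notin\cE$ if and only if both series converge, and an algorithm for convergence would decide $\cE$.
\end{proof}

\section{Extensions}\label{sec4}

The matrices in Theorem~\ref{main} can be traded for more degrees of freedom, by two standard devices. Write $C=\operatorname{diag}(c_0,\dots,c_{r-1})$ with $c_0=0$.

\smallskip

\emph{Schwinger bosons.} Add $r-1$ variables, with annihilation operators $b_1,\dots,b_{r-1}$ which are copies of $a$, and let $\Pi=1-\sum b_i^\dagger b_i$. In $H_n(\mu)-H_0$, replace the matrix units of indices $(0,0)$, $(i,0)$, $(0,i)$ and $(i,j)$, where $i,j\ge1$, by
\[
\Pi,\qquad b_i^\dagger\Pi,\qquad\Pi b_i,\qquad b_i^\dagger b_j
\]
respectively. Replace $H_0$ by $\sum a_j^\dagger a_j+\sum c_ib_i^\dagger b_i$. The new operator is symmetric. It preserves the space of states with at most one quantum in the new variables, and acts there as $H_n(\mu)$. Therefore \emph{the alternative (i)--(ii) of Theorem~\ref{main} holds for the ground state of a fixed scalar harmonic oscillator, perturbed by $\mu V_1+\mu^2V_2$, where $V_1$ and $V_2$ are symmetric polynomials in positions and momenta.} We no longer claim that the operator is nonnegative.

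\smallskip

\emph{Kaluza--Klein lift.} Add instead a variable $w\in\C^r$. For a Hermitian matrix $T$, the operator
\[
L(T)=\sum_{i,j}T_{ij}\big(w_i\partial_{w_j}-\bar w_j\partial_{\bar w_i}\big)
\]
is symmetric, and acts as $T$ on the span of the functions $w_ie^{-|w|^2/4}$. With $\varpi=1+\max c_i$, consider the scalar operator
\begin{multline*}
\sum_j\big(-i\partial_j+\mu L(A_j)\big)^2+\sum_j\Big(\frac{\omega_j^2y_j^2}4-\frac{\omega_j}2\Big)+L(C+\mu U_1+\mu^2U_2)\\
+\varpi\Big(-\Delta_w+\frac{|w|^2}4-r\Big)-\Big(\varpi-\frac12\Big)L(\mathrm{Id}).
\end{multline*}
It acts as $H_n(\mu)+\frac12$ on the functions $\sum f_i(y)w_ie^{-|w|^2/4}$. At $\mu=0$ it is harmonic, with frequencies $\omega_j$, $c_i+\frac12$ and $2\varpi-\frac12-c_i$. Hence $\frac12$ is its first excited eigenvalue, and is simple. Its principal symbol is a positive definite quadratic form. Therefore \emph{the same alternative holds for the shift of the first excited level of a scalar magnetic Schr\"odinger operator, associated with a Riemannian metric and having polynomial coefficients.}

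\smallskip

The term in $\mu^2$ cannot be dropped from Theorem~\ref{main}. Indeed, for $H_0+\mu V$ with $H_0$ an oscillator, \eqref{RS} shows that $E_1=E_2=0$ if and only if $V\gs=0$, and then $E=0$. Finally, our results concern formal series, and say nothing about contributions to the true eigenvalue which are smaller than every power of $\mu$.

\appendix
\section{The differential system of the theta function}

Put $q_\pm=q\zeta^{\pm1}$, so that $\theta=\sum_mq^{m^2}\zeta^m$, and let
\[
\partial=q\partial_q=q_+\partial_{q_+}+q_-\partial_{q_-},\qquad
\delta=\zeta\partial_\zeta=q_+\partial_{q_+}-q_-\partial_{q_-}.
\]

\begin{proposition}\label{jacobi}
There are $Y_1=\theta-1,Y_2,\dots,Y_7\in\Q[[q_+,q_-]]$, without constant term, such that $\partial Y=\Phi(Y)$, where $\Phi$ is a polynomial map over $\Q$ with $\Phi(0)=0$. The linear part of $\Phi$ is $\operatorname{diag}(0,0,1,1,0,0,2)+J$, and the weights $w=(0,0,1,1,1,2,3)$ satisfy $w_{l'}=w_l+1$ whenever $J_{ll'}\ne0$.
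\end{proposition}

\begin{proof}
Let $u=\delta\theta/\theta$, $v=\delta u$ and $p=\delta v$. Jacobi's triple product
\[
\theta=\prod_{j\ge1}(1-q^{2j})(1+q^{2j-1}\zeta)(1+q^{2j-1}\zeta^{-1})
\]
gives $v=\sum_{j\in\Z}q^{2j+1}\zeta/(1+q^{2j+1}\zeta)^2$.

We use the Weierstrass equation in Tate's form \cite[Ch.~V, \S1]{Sil}. It states that there are $s_1,a_4,a_6\in q^2\Z[[q^2]]$ such that
\[
\mathcal X=\sum_{j\in\Z}\frac{q^{2j}\tau}{(1-q^{2j}\tau)^2}-2s_1
\qquad\text{satisfies}\qquad
(\tau\partial_\tau\mathcal X)^2=4\mathcal X^3+\mathcal X^2+4a_4\mathcal X+4a_6 .
\]
For $\tau=-q\zeta$ we have $\mathcal X=-v-2s_1$. Hence
\begin{equation}\label{weier}
p^2=\Pi(v),\qquad\Pi(v)=-4v^3+\alpha v^2+2\beta v+\gamma,
\end{equation}
where $\alpha-1$, $\beta$ and $\gamma$ are series over $\Q$ in $q^2=q_+q_-$, without constant term. Applying $\delta$ gives $\delta p=\Pi'(v)/2$.

The heat equation $\partial\theta=\delta^2\theta$ reads $\partial\log\theta=v+u^2$. Applying $\delta$ to it three times, we get
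\begin{align*}
\partial\theta&=\theta(v+u^2),&\partial u&=p+2uv,\\
\partial v&=-4v^2+\alpha v+\beta+2up,&\partial p&=(\alpha-6v)p+u\,\Pi'(v).
\end{align*}
Now apply $\partial$ to \eqref{weier}. The terms containing $u$ cancel, and there remains
\begin{align*}
(\partial\alpha)v^2+2(\partial\beta)v+\partial\gamma
&=2(\alpha-6v)\Pi(v)-(-4v^2+\alpha v+\beta)\Pi'(v)\\
&=-4\beta v^2-12\gamma v+2\alpha\gamma-2\beta^2 .
\end{align*}
For fixed small $q\ne0$, the function $v$ is not constant in $\zeta$. We may therefore identify coefficients:
\[
\partial\alpha=-4\beta,\qquad\partial\beta=-6\gamma,\qquad\partial\gamma=2\alpha\gamma-2\beta^2 .
\]
Take $Y=(\theta-1,u,v,p,\alpha-1,\beta,\gamma)$. The linear part of the system is
\[
(Y_3,\ Y_4,\ Y_3+Y_6,\ Y_4,\ -4Y_6,\ -6Y_7,\ 2Y_7),
\]
which has the stated form.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ba} V.~Bargmann, On a Hilbert space of analytic functions and an associated integral transform, \emph{Comm. Pure Appl. Math.} 14 (1961).

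\bibitem{BR} J.~S.~Bell and H.~Ruegg, Dirac equations with an exact higher symmetry, \emph{Nucl. Phys. B} 98 (1975).

\bibitem{BW} C.~M.~Bender and T.~T.~Wu, Anharmonic oscillator, \emph{Phys. Rev.} 184 (1969).

\bibitem{CJMM} U.~Chabaud, M.~Joseph, S.~Mehraban and A.~Motamedi, Bosonic quantum computational complexity, arXiv:2410.04274.

\bibitem{CPW} T.~S.~Cubitt, D.~Perez-Garcia and M.~M.~Wolf, Undecidability of the spectral gap, \emph{Nature} 528 (2015).

\bibitem{DL1} J.~Denef and L.~Lipshitz, Power series solutions of algebraic differential equations, \emph{Math. Ann.} 267 (1984).

\bibitem{DL2} J.~Denef and L.~Lipshitz, Decision problems for differential equations, \emph{J. Symbolic Logic} 54 (1989).

\bibitem{Dy} F.~J.~Dyson, Divergence of perturbation theory in quantum electrodynamics, \emph{Phys. Rev.} 85 (1952).

\bibitem{GGS} S.~Graffi, V.~Grecchi and B.~Simon, Borel summability: application to the anharmonic oscillator, \emph{Phys. Lett. B} 32 (1970).

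\bibitem{HS} I.~W.~Herbst and B.~Simon, Some remarkable examples in eigenvalue perturbation theory, \emph{Phys. Lett. B} 78 (1978).

\bibitem{Ka} T.~Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem{Ki} T.~D.~Kieu, Quantum algorithm for Hilbert's tenth problem, \emph{Int. J. Theor. Phys.} 42 (2003).

\bibitem{Ko} M.~Korda, Lyapunov stability of polynomial vector fields is undecidable, arXiv:2609.22058.

\bibitem{KSTU} C.~Koz\c{c}az, T.~Sulejmanpasic, Y.~Tanizaki and M.~\"Unsal, Cheshire Cat resurgence, self-resurgence and quasi-exact solvable systems, arXiv:1609.06198.

\bibitem{Ma} Yu.~V.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{NPST} J.-C.~Novelli, T.~Paul, D.~Sauzin and J.-Y.~Thibon, Rayleigh--Schr\"odinger series and Birkhoff decomposition, \emph{Lett. Math. Phys.} 108 (2018).

\bibitem{Sil} J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

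\bibitem{Si} B.~Simon, Coupling constant analyticity for the anharmonic oscillator, \emph{Ann. Physics} 58 (1970).

\bibitem{Ta} Y.~Tachikawa, Undecidable problems in quantum field theory, arXiv:2203.16689.

\bibitem{Wi} E.~Witten, Supersymmetry and Morse theory, \emph{J. Differential Geom.} 17 (1982).

\end{thebibliography}

\end{document}
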